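\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cT}{\mathcal T}
\newcommand{\br}{\operatorname{br}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{\textsc{Transient subtrees of non-Liouville random graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every non-Liouville unimodular random rooted graph of finite expected degree contains a transient subtree, and indeed a subtree with branching number greater than one. This answers a question of Benjamini. We also give a sharp lower bound on the branching numbers of subtrees in terms of entropy and speed, and show that every bounded degree graph on which the random walk is almost surely superdiffusive contains a transient subtree.
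\end{abstract}

\section{Introduction}

A connected, locally finite graph $G$ is \textbf{transient} if the simple random walk $(X_n)_{n\geq0}$ on $G$ almost surely returns to its starting point only finitely often, and is \textbf{Liouville} if all of its bounded harmonic functions are constant. Non-Liouville graphs are transient. So are graphs with a transient subgraph, and a classical way to prove transience is to exhibit a transient \textbf{subtree}, meaning a connected subgraph with no cycles \cite{DS}. The size of an infinite rooted tree $T$ is measured by its \textbf{branching number}
\[
\br(T)=\sup\Bigl\{\lambda\geq 1:\ \inf_\Pi\sum_{u\in\Pi}\lambda^{-|u|}>0\Bigr\},
\]
where $|u|$ is the distance in $T$ from $u$ to the root and $\Pi$ ranges over the sets of vertices that meet every infinite simple path from the root. R.~Lyons \cite{Ly90} proved that $T$ is transient when $\br(T)>1$, and that its critical probability for Bernoulli percolation is $p_c(T)=1/\br(T)$.

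Several geometric hypotheses are known to produce large subtrees. Thomassen \cite{Tho} found a transient subtree in every bounded degree graph of isoperimetric dimension greater than two, a class that includes all transient transitive graphs. Benjamini and Schramm \cite{BS} proved that every nonamenable graph has a nonamenable subtree, and Lyons \cite{Ly95} proved that every Cayley graph has a subtree whose branching number is the growth rate of the group. Transience alone is not enough \cite{BS}, even for Gromov hyperbolic graphs, as shown by Carmesin, Federici and Georgakopoulos \cite{CFG}. Pete and Ray \cite{PR} made the latter example into a \textbf{unimodular random rooted graph}, that is, a random rooted graph obeying the mass-transport principle \cite{AL}. Their graph is Liouville, and this led Benjamini to ask the following \cite[Question 1.3]{PR}.

\begin{question}
\label{q:main}
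Does there exist a non-Liouville unimodular random rooted graph of bounded degree that has no transient subtree?
\end{question}

Pete and Ray give two such graphs that are not unimodular. They also report their understanding that Hutchcroft had constructed a unimodular one; we know of no written account of such a construction.

In this paper we show that the answer to Question \ref{q:main} is \emph{no}. Reversibility and bounded degrees turn out to be unnecessary. Following Benjamini and Curien \cite{BC}, we call a random rooted graph $(G,\rho)$ \textbf{stationary} if $(G,X_1)$ has the same law as $(G,\rho)$ when the walk is started at $\rho$.

\begin{theorem}
\label{thm:main}
Let $(G,\rho)$ be a random rooted graph that is either stationary, or unimodular with $\E\deg(\rho)<\infty$. Then, almost surely, either $G$ is Liouville or $G$ contains a subtree $T$ with $\br(T)>1$. In the latter case $T$ is transient and $p_c(G)<1$.
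\end{theorem}

The theorem has a sharp quantitative form. Write $p_n(\cdot,\cdot)$ for the transition probabilities of the walk and $d$ for the graph distance. If $(G,\rho)$ is stationary, ergodic and of bounded degree, then by Kingman's theorem the \textbf{entropy} and the \textbf{speed}
\[
h=\lim_{n\to\infty}-\frac1n\log p_n(X_0,X_n)\qquad\text{and}\qquad \ell=\lim_{n\to\infty}\frac1n d(X_0,X_n)
\]
exist and are constant almost surely. They satisfy the fundamental inequality $h\leq \ell v$, where $v$ is the exponential growth rate of balls \cite[Section 3]{BC}. We show that the growth rate can be replaced by the branching numbers of subtrees.

\begin{theorem}
\label{thm:sharp}
Let $(G,\rho)$ be a stationary and ergodic random rooted graph of bounded degree with $h>0$. Then almost surely
\[
\sup\{\br(T): T\text{ is a subtree of }G\}\geq e^{h/\ell},\qquad\text{and hence}\qquad p_c(G)\leq e^{-h/\ell}.
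\]
\end{theorem}

Both inequalities are equalities for regular trees. For Cayley graphs, Theorem \ref{thm:sharp} follows from \cite{Ly95} and the fundamental inequality. That route is closed for random graphs, since the canopy tree is unimodular and grows exponentially but has branching number one.

Our method also applies to graphs with no homogeneity at all. Vir\'ag \cite{Vir} bounded the speed on an arbitrary graph in terms of a branching number defined through cutsets of the graph itself. The next theorem produces an actual subtree, and needs much less than positive speed.

\begin{theorem}
\label{thm:speed}
Let $G$ be a connected graph of bounded degree.
\begin{enumerate}
\item If $\liminf_{n} d(X_0,X_n)/\sqrt n\geq 8$ with positive probability, then $G$ contains a transient subtree.
\item If $\liminf_{n} d(X_0,X_n)/n\geq \alpha>0$ with positive probability, then for every $\lambda<e^{\alpha^2/2}$ there is a subtree $T$ of $G$ with $\br(T)\geq\lambda$.
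\end{enumerate}
\end{theorem}

In Section \ref{sec:examples} we give three examples that mark the limits of these results. They show that $T$ cannot in general be taken nonamenable in Theorem \ref{thm:main}, that the moment condition in that theorem cannot be lowered to any smaller power of the degree, and that the exponent $1/2$ in Theorem \ref{thm:speed} is optimal.

\section{Trees from random paths}

\subsection{Flows and paths}

All graphs are connected and locally finite, and may have multiple edges. We write $\N=\{0,1,\ldots\}$, and $C$ denotes a finite constant whose value may change from line to line.

A \textbf{unit flow} on a tree $T$ with root $o$ is a function $\theta:V(T)\to[0,1]$ such that $\theta(o)=1$ and the value of $\theta$ at each vertex is the sum of its values at the children of that vertex. We use two standard facts, for which see \cite[Chapters 2 and 3]{LP}. If some unit flow satisfies $\sum_u\theta(u)^2<\infty$, then $T$ is transient \cite{TL}. If $\lambda\geq1$ and some unit flow satisfies $\sum_u\lambda^{|u|}\theta(u)^2<\infty$, then $\br(T)\geq\lambda$.

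A \textbf{random path} in $G$ is a random sequence of vertices $(Y_n)_{n\geq0}$ such that $Y_0=o$ is deterministic and $Y_{n+1}$ is equal or adjacent to $Y_n$ for each $n$. It need not be Markovian or self-avoiding. All three of our theorems are consequences of the following criterion, which involves only the one-dimensional marginals of the path.

\begin{proposition}
\label{prop:criterion}
Let $(Y_n)_{n\geq0}$ be a random path in a graph $G$, and let $A$ be an event of positive probability.
\begin{enumerate}
\item If $a>0$ and $\P(A\cap\{Y_n=v\})\leq Ce^{-an}$ for all $n$ and $v$, then for every $\lambda<e^a$ there is a subtree $T$ of $G$ with $\br(T)\geq\lambda$.
\item If $\P(A\cap\{Y_n=v\})\leq C(n+1)^{-7}$ for all $n$ and $v$, then $G$ contains a transient subtree.
\end{enumerate}
\end{proposition}

We do not know the best exponent in the second part. The first part, however, loses nothing. If $\br(T)>\lambda$ then, by the max-flow min-cut theorem, $T$ has a unit flow with $\theta(u)\leq C\lambda^{-|u|}$, and the path that follows this flow satisfies $\P(Y_n=v)\leq C\lambda^{-n}$. Thus every infinite graph satisfies
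\[
\sup_{T\subseteq G}\log\br(T)=\sup_{Y}\ \liminf_{n\to\infty}-\frac1n\log\max_v\P(Y_n=v).
\]

We deduce Proposition \ref{prop:criterion} from a more flexible statement.

\begin{proposition}
\label{prop:general}
Let $(Y_n)_{n\geq0}$ be a random path in $G$ started at $o$, and let $\phi(n)=\max_v\P(Y_n=v)$. Let $q:\N\to(0,1]$ be non-increasing with $q(0)=1$, let $s:\N\to\N$ be non-decreasing with $s(n)\leq n$, and let $r:\N\to[1,\infty)$. Suppose that
\begin{equation}
\label{eq:hyp}
\sum_{n\geq0}\sum_{m>n}\frac{q(m)}{q(s(n))}<\infty\qquad\text{and}\qquad \sum_{k\geq0}r(k)\sum_{m\geq s(k)}\frac{\phi(m)}{q(m)}<\infty.
\end{equation}
Then there is a subtree $T$ of $G$ rooted at $o$ and a unit flow $\theta$ on $T$ with $\sum_{u}r(|u|)\theta(u)^2<\infty$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:criterion} given Proposition \ref{prop:general}]
Conditioning on $A$ changes only the constant, so we may assume that $\P(A)=1$.

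For the first part, we may take $1<\lambda<e^a$. Choose $0<\eps<\min\{1,a\}$ such that $\log\lambda<(1-\eps)(a-\eps)$, and set
\[
q(n)=e^{-\eps n},\qquad s(n)=\lfloor(1-\eps)n\rfloor,\qquad r(k)=\lambda^k.
\]
The two series in \eqref{eq:hyp} are at most $C\sum_n e^{-\eps^2n}$ and $C\sum_k\lambda^ke^{-(1-\eps)(a-\eps)k}$ respectively, and so converge.

For the second part, set
\[
q(n)=(n+1)^{-17/5},\qquad s(n)=\lfloor n^{2/5}\rfloor,\qquad r(k)=1.
\]
The $n$th term of the first series is at most $C(n+1)^{-12/5}(n+1)^{34/25}=C(n+1)^{-26/25}$. The $k$th term of the second is at most $C(s(k)+1)^{-13/5}\leq C(k+1)^{-26/25}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:general}}

The random path defines a flow on $G$, and the difficulty is that its trajectories merge as well as split. We first remove the mergers in space-time, by letting each point choose a single parent at random. This gives a tree, but many of its points lie over the same vertex of $G$. We then thin the tree until two points can lie over the same vertex only if they are close relatives. Being close relatives is an ultrametric condition, so the errors made in projecting to $G$ do not accumulate.

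Rounding a flow to one supported on a tree is a familiar problem in combinatorial optimisation \cite{confluent}, and the thinning is controlled by a second moment computation like that used for percolation on trees \cite{Ly90}.

\begin{proof}[Proof of Proposition \ref{prop:general}]
Since $s(0)=0$, the second condition in \eqref{eq:hyp} implies that $\sum_m\phi(m)/q(m)<\infty$. This condition therefore continues to hold if we redefine $s$ to be zero on an initial segment of $\N$. By the first condition we can do this in such a way that
\begin{equation}
\label{eq:half}
\sum_{n:\,s(n)\geq1}\ \sum_{m>n}\frac{q(m)}{q(s(n))}\leq\frac12 .
\end{equation}
Let $K$ be the value of the second series in \eqref{eq:hyp} for this $s$. Fix $N\geq1$. We build a finite tree $T_N$, and let $N\to\infty$ at the end.

\medskip\noindent\emph{Step 1: A tree in space-time.}
Let $L_n$ be the finite set of pairs $(v,n)$ with $\P(Y_n=v)>0$. For $x=(v,n)\in L_n$ we call $|x|=n$ the \textbf{level} of $x$, and write $\pi(x)=v$ and $p(x)=\P(Y_n=v)$. Let each $(v,n)\in L_n$ with $n\geq1$ choose a parent in $L_{n-1}$, independently of all other points, picking $(u,n-1)$ with probability $\P(Y_{n-1}=u\mid Y_n=v)$. This defines a random tree $S$ on $\bigcup_nL_n$ with root $(o,0)$. We count every vertex of a tree among its own ancestors and descendants, and write $x\wedge y$ for the \emph{level} of the most recent common ancestor of $x$ and $y$ in $S$.

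If $y\in L_N$ is sampled from $p$, independently of $S$, then its ancestral line is a Markov chain, and by downward induction its position in $L_m$ has law $p$ for each $m\leq N$. The ancestral lines of two independent such samples evolve as independent copies of this chain until they first meet. The probability that they first meet at level $m$ is therefore at most the probability that two independent copies coincide at level $m$. That is,
\begin{equation}
\label{eq:coalesce}
\sum_{y,y'\in L_N}p(y)p(y')\,\P(y\wedge y'=m)\leq\sum_{x\in L_m}p(x)^2\leq\phi(m)\qquad\text{for }0\leq m\leq N.
\end{equation}

\medskip\noindent\emph{Step 2: Thinning.}
Independently of $S$ and of each other, declare the points of level $n\geq1$ to be open with probability $q(n)/q(n-1)$, and declare the root to be open. We make the following definitions.
\begin{itemize}
\item A point is \textbf{alive} if all of its ancestors are open.
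\item A point $x$ is \textbf{threatened} if there is an alive point $x'$ with $\pi(x')=\pi(x)$, $|x'|>|x|$ and $x\wedge x'<s(|x|)$.
\item A point is \textbf{good} if it is alive and none of its ancestors is threatened.
\end{itemize}
Given $S$, a point $y$ is alive with probability $q(|y|)$, and two points $y,y'$ are both alive with probability $q(|y|)q(|y'|)/q(y\wedge y')$.

Condition on $S$ and on the event that a given point $y\in L_N$ is alive. Let $x$ be the ancestor of $y$ at level $n$. For each $m>n$ there is at most one point $x'\in L_m$ with $\pi(x')=\pi(x)$. If this point satisfies $x\wedge x'<s(n)$, then $s(n)\geq1$. Moreover $x\wedge x'<n$, so that $y\wedge x'=x\wedge x'$, and the conditional probability that $x'$ is alive is
\[
\frac{q(m)}{q(x\wedge x')}\leq\frac{q(m)}{q(s(n))}.
\]
Summing over $n$ and $m$ and using \eqref{eq:half}, we obtain that $\P(y\text{ is good}\mid S)\geq q(N)/2$.

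For $y\in L_N$ and $j\geq0$, define
\[
W(y)=\frac{p(y)}{q(N)}\one(y\text{ is good}),\qquad Z=\sum_{y\in L_N}W(y),\qquad Q_j=\sum_{y,y'\in L_N}W(y)W(y')\one(y\wedge y'\geq j).
\]
We have just shown that $\E Z\geq1/2$, so that $\E Z^2\geq1/4$. On the other hand,
\[
\E[W(y)W(y')\mid S]\leq \frac{p(y)p(y')}{q(y\wedge y')},
\]
and so \eqref{eq:coalesce} gives $\E Q_j\leq\sum_{m\geq j}\phi(m)/q(m)$. It follows that $Q=\sum_{k\geq0}r(k)Q_{s(k)}$ has expectation at most $K$, and hence that $\E[4KZ^2-Q]\geq0$. Since $Q=0$ whenever $Z=0$, and $\P(Z>0)>0$, there is an outcome with
\begin{equation}
\label{eq:outcome}
Z>0\qquad\text{and}\qquad\sum_{k\geq0}r(k)Q_{s(k)}\leq4KZ^2 .
\end{equation}
We fix such an outcome. Since $r(k)\geq1$ and $Q_{s(k)}\geq Q_N\geq W(y)^2$ for all $k\leq N$ and $y\in L_N$, we also have that
\begin{equation}
\label{eq:atoms}
\frac{W(y)}{Z}\leq\sqrt{\frac{4K}{N+1}}\qquad\text{for every }y\in L_N.
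\end{equation}

\medskip\noindent\emph{Step 3: Projecting to $G$.}
Let $S'$ be the set of good points of level at most $N$. It contains all the ancestors of each of its elements. For $v\in\pi(S')$, let $\hat v$ be the point of $S'\cap\pi^{-1}(v)$ of lowest level, and let $t(v)=|\hat v|$. If $v\neq o$ then $t(v)\geq 1$, and we define the parent of $v$ to be the image under $\pi$ of the parent of $\hat v$ in $S$. This vertex has a strictly smaller value of $t$ than $v$ does. In particular it differs from $v$, and so is adjacent to $v$ in $G$. Joining each vertex to its parent therefore gives a subtree $T_N$ of $G$, rooted at $o$, in which each vertex $v$ has depth at most $t(v)$.

\begin{lemma}
\label{lem:relatives}
If $y\in S'$ and $u$ is an ancestor of $\pi(y)$ in $T_N$, then $y\wedge\hat u\geq s(t(u))$.
\end{lemma}

\begin{proof}
Let $j=s(t(u))$, and let $\pi(y)=v_0,v_1,\ldots,v_l=u$ be the path from $\pi(y)$ to $u$ in $T_N$. Let $y_0=y$, and for $1\leq i\leq l$ let $y_i$ be the parent of $\hat v_{i-1}$ in $S$. Then $y_i\in S'$ and $\pi(y_i)=v_i$, so that
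\[
|y_i|\geq|\hat v_i|=t(v_i)\geq t(u)\geq j\qquad\text{for }0\leq i\leq l.
\]
Thus each point of the sequence $y_0,\hat v_0,y_1,\hat v_1,\ldots,y_l,\hat v_l$ has an ancestor at level $j$. It suffices to check that this ancestor is the same for consecutive points. For $\hat v_{i-1}$ and its parent $y_i$ this is clear. For $y_i$ and $\hat v_i$, either the two points are equal, or $|y_i|>|\hat v_i|$. In the second case, since $y_i$ is alive and $\hat v_i$ is not threatened, we must have $y_i\wedge\hat v_i\geq s(t(v_i))\geq j$.
\end{proof}

For each vertex $u$ of $T_N$, let
\[
\theta_N(u)=\frac1Z\sum W(y),
\]
where the sum is over the good points $y\in L_N$ such that $\pi(y)$ is a descendant of $u$ in $T_N$. Suppose that $u$ has depth $k$, so that $t(u)\geq k$. By Lemma \ref{lem:relatives}, any two points $y,y'$ appearing in this sum satisfy $y\wedge y'\geq s(k)$. No point appears in the sums for two different vertices of depth $k$. Hence the sum of $\theta_N(u)^2$ over the vertices of depth $k$ is at most $Q_{s(k)}/Z^2$, and \eqref{eq:outcome} yields that
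\begin{equation}
\label{eq:energy}
\sum_{u\in T_N}r(|u|)\theta_N(u)^2\leq4K,
\end{equation}
where $|u|$ is the depth of $u$ in $T_N$. Furthermore, $\theta_N(o)=1$, and $\theta_N(u)$ exceeds the sum of $\theta_N$ over the children of $u$ by $W((u,N))/Z$, which we interpret as zero if $(u,N)\notin L_N$. By \eqref{eq:atoms}, this excess tends to zero uniformly as $N\to\infty$.

\medskip\noindent\emph{Step 4: Taking the limit.}
As $G$ is locally finite, there are only finitely many possibilities for the part of $T_N$ of depth at most $k$. We can therefore pass to a subsequence along which this part is eventually constant for every $k$, which defines a subtree $T$ of $G$, and along which $\theta_N(u)$ converges to a limit $\theta(u)$ for every $u\in T$. Each vertex has finitely many children, so $\theta$ is a unit flow on $T$. Finally, $\sum_ur(|u|)\theta(u)^2\leq4K$ by \eqref{eq:energy} and Fatou's lemma.
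\end{proof}

\section{Entropy and the Liouville property}

\subsection{Transition probabilities along the walk}

Let $(G,\rho)$ be stationary. We write $\bP$ and $\bE$ for the law of the walk started at $\rho$ on a fixed rooted graph, and $\P$ and $\E$ for the joint law of $(G,(X_n)_{n\geq0})$. Stationarity means that $\P$ is invariant under the shift $\sigma$ that deletes the first vertex of the walk, and $(G,\rho)$ is called \textbf{ergodic} if $\sigma$ is ergodic \cite[Section 2]{BC}.

The next lemma is a version of the entropy criterion of Derriennic \cite{Der} and Kaimanovich and Vershik \cite{KV}, which was adapted to stationary random graphs in \cite{BC,CL}. Those papers assume that the entropy is finite. We include a proof since we make no such assumption.

\begin{lemma}
\label{lem:entropy}
Let $(G,\rho)$ be stationary. Almost surely, either $G$ is Liouville or
\[
\bP\Bigl(\liminf_{n\to\infty}-\frac1n\log p_n(\rho,X_n)>0\Bigr)>0.
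\]
\end{lemma}

\begin{proof}
First fix the rooted graph. Let $\cT$ be the tail $\sigma$-algebra of the walk, and let $\eta_n(x)=\bP(X_n=x\mid\cT)$. Note that $\eta_n(X_n)>0$ almost surely. For $m\geq n$, the Markov property gives
\[
\bP(X_n=x\mid X_m,X_{m+1},\ldots)=\frac{p_n(\rho,x)\,p_{m-n}(x,X_m)}{p_m(\rho,X_m)},
\]
and so by backwards martingale convergence
\begin{equation}
\label{eq:ratio}
\lim_{m\to\infty}\frac{p_{m-n}(X_n,X_m)}{p_m(X_0,X_m)}=\frac{\eta_n(X_n)}{p_n(\rho,X_n)}\qquad\text{almost surely.}
\end{equation}
Let $\psi$ be the logarithm of the left hand side for $n=1$ when this exists and is finite, and let $\psi=0$ otherwise. For every $B\in\cT$ we have that
\begin{equation}
\label{eq:tail}
\bE\bigl[e^{-\psi}\one_B\bigr]=\sum_xp_1(\rho,x)\,\bP\bigl(B\cap\{\eta_1(x)>0\}\bigr)\leq\bP(B).
\end{equation}

Now work under $\P$, and let $\Psi_n=\sum_{i<n}\psi\circ\sigma^i$. By stationarity, the limit defining $\psi\circ\sigma^i$ exists and is finite almost surely for each $i$. The sum therefore telescopes, and \eqref{eq:ratio} gives
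\begin{equation}
\label{eq:cocycle}
\Psi_n=\log\frac{\eta_n(X_n)}{p_n(\rho,X_n)}\leq-\log p_n(\rho,X_n)\qquad\text{almost surely.}
\end{equation}
The negative part of $\psi$ is integrable by \eqref{eq:tail}. By the ergodic theorem, $\Psi_n/n$ converges almost surely in $(-\infty,\infty]$ to the conditional expectation of $\psi$ given the $\sigma$-invariant events. The event $B=\{\limsup_n\Psi_n/n\leq0\}$ is $\sigma$-invariant, so that $\E[\psi\one_B]\leq0$. For each fixed rooted graph it is also a tail event. Combining this with \eqref{eq:tail}, we find that
\[
\E\bigl[(e^{-\psi}-1+\psi)\one_B\bigr]\leq0.
\]
The function $e^{-z}-1+z$ is strictly positive for $z\neq0$. Hence $\psi=0$ almost surely on $B$, and by invariance $\Psi_n=0$ for all $n$ almost surely on $B$.

For almost every rooted graph with $\bP(B)<1$, the desired inequality now follows from \eqref{eq:cocycle}. For almost every rooted graph with $\bP(B)=1$, we have $\eta_n(X_n)=p_n(\rho,X_n)$ almost surely. This means that $\eta_n(x)=p_n(\rho,x)$ whenever $\eta_n(x)>0$, and hence for all $x$, since both sides sum to one. Thus $X_n$ is independent of $\cT$. If $f$ is bounded and harmonic, it follows that
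\[
f(X_n)=\bE\bigl[\lim_mf(X_m)\mid X_n\bigr]=f(\rho)\qquad\text{almost surely for every }n.
\]
Every vertex is visited with positive probability, so $f$ is constant.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A unimodular random rooted graph with $\E\deg(\rho)<\infty$ becomes stationary when its law is biased by $\deg(\rho)$ \cite[Section 2.2]{BC}, and this does not change the null sets. We may therefore assume that $(G,\rho)$ is stationary. By Lemma \ref{lem:entropy}, for almost every non-Liouville realisation there exist $a>0$ and $C<\infty$ such that the event
\[
A=\{p_n(\rho,X_n)\leq Ce^{-an}\text{ for all }n\geq0\}
\]
has $\bP(A)>0$. For each $n$ and $v$, either $p_n(\rho,v)\leq Ce^{-an}$ or the event $A\cap\{X_n=v\}$ is empty. In both cases $\bP(A\cap\{X_n=v\})\leq Ce^{-an}$, and Proposition \ref{prop:criterion} gives a subtree $T$ with $\br(T)>1$. By \cite{Ly90}, $T$ is transient and $p_c(G)\leq p_c(T)<1$.
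\end{proof}

The same argument gives branching numbers close to $e^h$. To reach $e^{h/\ell}$ we straighten the walk before applying Proposition \ref{prop:criterion}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $D$ be a bound on the degrees, and note that $\ell>0$ by the fundamental inequality. For $M\geq1$ define
\[
\tau^M_k=\sum_{i<k}d(X_{iM},X_{(i+1)M})\qquad\text{and}\qquad\ell_M=\lim_{k\to\infty}\frac{\tau_k^M}{kM}.
\]
The limit exists almost surely by the ergodic theorem for $\sigma^M$, although it may be random. We have $\ell_M\geq\ell$ by the triangle inequality, while $\E\ell_M=\E d(X_0,X_M)/M\to\ell$ as $M\to\infty$. Hence $\inf_M\ell_M=\ell$ almost surely.

Let $0<a<h$ and $b>\ell$. For almost every rooted graph, there exist $M$ and $C_0$ such that the event
\[
A=\bigl\{p_{kM}(\rho,X_{kM})\leq C_0e^{-akM}\text{ and }\tau^M_k\leq bkM+C_0\text{ for all }k\geq0\bigr\}
\]
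has $\bP(A)>0$. Fix a geodesic between each pair of vertices, and let $Y$ be the concatenation of the geodesics from $X_{iM}$ to $X_{(i+1)M}$ for $i\geq0$. This path is almost surely infinite since $\ell>0$.

Suppose that $A$ occurs and that $Y_n=v$, and let $k$ be minimal such that $\tau_k^M\geq n$. Then $d(v,X_{kM})\leq M$ and $kM\geq(n-C_0)/b$. There are at most $(D+1)^M$ vertices $x$ within distance $M$ of $v$, and each of them satisfies $\bP(A\cap\{X_{kM}=x\})\leq C_0e^{-akM}$. Therefore
\[
\bP(A\cap\{Y_n=v\})\leq(D+1)^M\sum_{k:\,kM\geq(n-C_0)/b}C_0e^{-akM}\leq Ce^{-an/b}.
\]
We conclude by applying Proposition \ref{prop:criterion} and letting $a\uparrow h$ and $b\downarrow\ell$ along sequences.
\end{proof}

\section{Superdiffusive walks}

\subsection{A weighted Varopoulos--Carne bound}

In this section $G$ is a fixed graph with degrees at most $D$, the walk starts at $o$, and $f(x)=d(o,x)$. The Varopoulos--Carne bound \cite{Car,Var} implies that $p_n(o,v)$ is polynomially small once $f(v)$ is of order $\sqrt{n\log n}$. To reach the diffusive scale we need a variant that sees the whole trajectory. We prove it using the forward-backward martingale method of T.~Lyons and Zheng \cite{LZ}, which was applied to bounds of this type by Mathieu \cite{Mat} and Peyre \cite{Pey}.

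\begin{lemma}
\label{lem:VC}
Let $1=w_0\geq w_1\geq\cdots>0$, and let $I_n=\sum_{k<n}w_k\bigl(f(X_{k+1})-f(X_k)\bigr)$. Then for every $n\geq1$, $t\geq0$ and every vertex $v$,
\[
\bP(X_n=v,\ I_n\geq t+1)\leq(D+1)\exp\Bigl(-\frac{t^2}{2\sum_{k<n}w_k^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $b(x)=\sum_yp_1(x,y)f(y)-f(x)$, so that $|b|\leq1$, and define
\[
U=\sum_{k<n}w_k\bigl[f(X_{k+1})-f(X_k)-b(X_k)\bigr],\qquad U'=\sum_{k<n}w_k\bigl[f(X_k)-f(X_{k+1})-b(X_{k+1})\bigr].
\]
Then
\[
U-U'=2I_n+\sum_{k<n}w_k\bigl[b(X_{k+1})-b(X_k)\bigr].
\]
Summation by parts shows that the last sum has absolute value at most $2w_0=2$. Thus $I_n\geq t+1$ implies that $U\geq t$ or $U'\leq-t$.

The terms of $U$ are martingale differences, and given the past the $k$th term lies in an interval of length $2w_k$. By the Azuma--Hoeffding inequality, $\bP(U\geq t)\leq\exp(-t^2/(2\sum_{k<n}w_k^2))$. Next, each trajectory from $o$ to $v$ has probability $\deg(v)/\deg(o)\leq D$ times that of its reversal, considered as a trajectory of the walk started at $v$. For that walk the terms of $U'$, read from $k=n-1$ down to $k=0$, are martingale differences with the same bounds. Hence $\bP(X_n=v,\ U'\leq-t)\leq D\exp(-t^2/(2\sum_{k<n}w_k^2))$.
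\end{proof}

\subsection{Proof of Theorem \ref{thm:speed}}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
For the first part, choose $k_0\geq1$ such that the event
\[
A=\bigl\{f(X_k)\geq\tfrac{15}{2}\sqrt{k+1}\text{ for all }k\geq k_0\bigr\}
\]
has positive probability. Take $w_k=(k+1)^{-1/2}$, so that $\sum_{k<n}w_k^2\leq1+\log n$ and $w_{k-1}-w_k\geq\frac12(k+1)^{-3/2}$. On the event $A$ we have that
\[
I_n=\sum_{k=1}^{n-1}(w_{k-1}-w_k)f(X_k)+w_{n-1}f(X_n)\geq\frac{15}{4}\log n-C.
\]
Lemma \ref{lem:VC} now gives $\bP(A\cap\{X_n=v\})\leq n^{-225/32+o(1)}$, uniformly in $v$. Since $225/32>7$, the second part of Proposition \ref{prop:criterion} applies.

For the second part, let $0<\beta<\alpha$ and choose $k_0$ such that the event $A=\{f(X_k)\geq\beta k+1\text{ for all }k\geq k_0\}$ has positive probability. Taking $w_k=1$ in Lemma \ref{lem:VC} gives $\bP(A\cap\{X_n=v\})\leq Ce^{-\beta^2n/2}$. We conclude by applying the first part of Proposition \ref{prop:criterion} and letting $\beta\uparrow\alpha$.
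\end{proof}

\section{Three examples}
\label{sec:examples}

The first two examples use the following observation. Suppose that $B$ is a shift-invariant event for the walk on $G$, and that some automorphism of $G$ exchanges $B$ with its complement up to null sets. Then $G$ is not Liouville. Indeed, the probability of $B$ is a bounded harmonic function of the starting point. If it were constant it would equal $1/2$, whereas it converges to $\one_B$ along the walk by L\'evy's zero-one law.

\subsection{Amenable subgraphs}

An infinite graph of bounded degree is \textbf{amenable} if it has finite sets of vertices for which the ratio of the number of boundary edges to the number of vertices is arbitrarily small. We build our example by stretching the edges of a Cayley graph, a well-known way to produce unimodular random graphs; see \cite[Section 9]{AL} and \cite{AH,BPT}.

\begin{proposition}
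There is a non-Liouville unimodular random rooted graph of bounded degree all of whose infinite connected subgraphs are amenable.
\end{proposition}

\begin{proof}
The lamplighter graph over $\Z^3$ is the Cayley graph whose vertices are the pairs $(\eta,x)$ with $\eta\subset\Z^3$ finite and $x\in\Z^3$, in which $(\eta,x)$ is adjacent to $(\eta\triangle\{x\},x)$ and to $(\eta,x\pm e_i)$. Let $\omega_1,\omega_2,\omega_3$ be independent Haar-distributed $2$-adic integers, and give the edge $e=\{x,x+e_i\}$ of $\Z^3$ the length $L(e)=1+\nu(x_i+\omega_i)$, where $\nu$ is the $2$-adic valuation. These lengths are translation invariant in law and have mean $2$. For each $k$, the edges of length at most $k$ divide $\Z^3$ into finite boxes.

Form $G$ by replacing each edge of the lamplighter graph that lies over an edge $e$ of $\Z^3$ with a path of length $L(e)$. Since the lengths are invariant and have finite mean, $G$ can be rooted so as to be unimodular, after a biasing of its law that does not change the null sets.

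Deleting the edges of the replacement paths of length greater than $k$ leaves only finite components, because only the lamps in one box can then be changed. Every infinite simple path in $G$ must therefore traverse arbitrarily long replacement paths. It follows that every infinite connected subgraph contains arbitrarily large sets with two boundary edges, and so is amenable.

Observed at its visits to the original vertices, the $\Z^3$-coordinate of the walk is a time change of the random walk on $\Z^3$ with conductances $1/L$. A unit flow of finite energy on $\Z^3$ has finite expected energy for these conductances, so this walk is transient almost surely. The lamp at the origin thus has a final state. The automorphism induced by $(\eta,x)\mapsto(\eta\triangle\{0\},x)$ exchanges the two possible final states, and so $G$ is not Liouville.
\end{proof}

\subsection{Infinite expected degree}

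The \textbf{binary canopy tree} has vertex set $\N\times\N$, with $(i,k)$ adjacent to $(\lfloor i/2\rfloor,k+1)$. We call $k$ the height of $(i,k)$. As Angel and Hutchcroft \cite[Section 3.2]{AH} do in their study of critical percolation, we replace its edges with bundles of parallel edges whose size depends on the height.

\begin{proposition}
There is a non-Liouville unimodular random rooted graph, with multiple edges, that satisfies $\E[\deg(\rho)^a]<\infty$ for every $a<1$ and has no transient subtree.
\end{proposition}

\begin{proof}
Take two copies of the binary canopy tree, and join each leaf to its twin by an edge. Form $G$ by replacing each edge between heights $k$ and $k+1$ with $m_k=2^k(k+1)^2$ parallel edges, and let $\rho$ have height $k$ with probability $2^{-k-1}$. Then $(G,\rho)$ is the local limit of the graphs built in the same way from finite binary trees, and so is unimodular. Vertices of height $k$ have degree at most $2m_k$, which gives the moment bound.

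Apart from pauses at zero, the height of the walk performs the random walk on $\N$ in which the edge $\{k,k+1\}$ has conductance $2^{-k}m_k=(k+1)^2$. This is transient, so the walk on $G$ eventually stays in one of the two copies. Swapping the copies is an automorphism, and hence $G$ is not Liouville.

On the other hand, a subtree uses at most one edge of each bundle, and so is a subgraph of the underlying simple graph. In that graph the root is separated from infinity by infinitely many disjoint cutsets of two edges each, so it is recurrent by the Nash-Williams criterion.
\end{proof}

\subsection{Nearly diffusive escape}

Our last example rests on the same obstruction as those of \cite{BS,CFG}: a short bottleneck has little effect on the random walk, but limits the width of a subtree everywhere before it.

\begin{proposition}
There is a graph of bounded degree with no transient subtree on which $d(X_0,X_n)\geq\sqrt n/(\log n)^6$ for all sufficiently large $n$ almost surely.
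\end{proposition}

\begin{proof}
Define $g:\N\to\N$ by
\[
g(n)=\min\Bigl\{\bigl\lfloor\tfrac32\log_2(n+1)\bigr\rfloor,\ \min_{k\geq0}\bigl(k+|n-2^k|\bigr)\Bigr\},
\]
so that $g(0)=0$, $|g(n+1)-g(n)|\leq1$ and $g(2^k)\leq k$. Let $V_n=\{n\}\times(\Z/2^{g(n)}\Z)$, and join $(n,i)$ to $(n+1,j)$ when $i\equiv j$ modulo $2^{\min\{g(n),g(n+1)\}}$. The resulting graph $G$ has degrees at most $4$, and $V_n$ is the sphere of radius $n$ about $o=(0,0)$.

The distance of the walk from $o$ performs the random walk on $\N$ in which $\{n,n+1\}$ has conductance $c_n=2^{\max\{g(n),g(n+1)\}}$. We have that
\[
c_n\leq C(n+1)^{3/2}\qquad\text{and}\qquad \frac1{c_n}\leq\frac2{(n+1)^{3/2}}+\sum_{k\geq0}2^{-k-|n-2^k|},
\]
so that $R(n)=\sum_{m\geq n}1/c_m$ is bounded above and below by positive multiples of $(n+1)^{-1/2}$. Summing over dyadic scales, the expected time to reach $V_n$ is at most
\[
2\sum_{m<n}\frac1{c_m}\sum_{i\leq m}c_i\leq Cn^2.
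\]
The probability of ever visiting $V_m$ after reaching $V_n$, where $m<n$, is $R(n)/R(m)$. By Markov's inequality and the Borel--Cantelli lemma, it follows that almost surely, for all large $j$, the walk reaches $V_{2^j}$ by time $j^24^j$ and afterwards stays at distance at least $2^j/j^4$ from $o$. This implies the claimed rate of escape.

Now let $T$ be a subtree of $G$. Enlarging $T$ if necessary, we may assume that it is infinite and contains $o$. For $n\geq1$, let $\Pi_n$ be the set of edges through which some infinite simple path from $o$ in $T$ first enters $V_n$. These sets are disjoint, and each of them separates $o$ from infinity in $T$. No edge of $\Pi_n$ is a descendant of another, so the edges of $\Pi_n$ lead to disjoint infinite paths. All of these paths meet $V_{2^k}$, where $k$ is minimal such that $2^k\geq n$. Hence $|\Pi_n|\leq2^k<2n$, and $T$ is recurrent by the Nash-Williams criterion.
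\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AL} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12:1454--1508, 2007.

\bibitem{AH} O.~Angel and T.~Hutchcroft. Counterexamples for percolation on unimodular random graphs. arXiv:1710.03003, 2017.

\bibitem{BC} I.~Benjamini and N.~Curien. Ergodic theory on stationary random graphs. \emph{Electron. J. Probab.} 17, no.~93, 2012.

\bibitem{BS} I.~Benjamini and O.~Schramm. Every graph with a positive Cheeger constant contains a tree with a positive Cheeger constant. \emph{Geom. Funct. Anal.} 7:403--419, 1997.

\bibitem{BPT} D.~Beringer, G.~Pete and \'A.~Tim\'ar. On percolation critical probabilities and unimodular random graphs. arXiv:1609.07043, 2016.

\bibitem{CFG} J.~Carmesin, B.~Federici and A.~Georgakopoulos. A Liouville hyperbolic souvlaki. \emph{Electron. J. Probab.} 22, no.~36, 2017.

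\bibitem{Car} T.~K.~Carne. A transmutation formula for Markov chains. \emph{Bull. Sci. Math.} 109:399--405, 1985.

\bibitem{CL} M.~Carrasco Piaggio and P.~Lessa. Equivalence of zero entropy and the Liouville property for stationary random graphs. arXiv:1510.04244, 2015.

\bibitem{confluent} J.~Chen, R.~Kleinberg, L.~Lov\'asz, R.~Rajaraman, R.~Sundaram and A.~Vetta. (Almost) tight bounds and existence theorems for single-commodity confluent flows. \emph{J. ACM} 54(4), 2007.

\bibitem{Der} Y.~Derriennic. Quelques applications du th\'eor\`eme ergodique sous-additif. \emph{Ast\'erisque} 74:183--201, 1980.

\bibitem{DS} P.~G.~Doyle and J.~L.~Snell. \emph{Random Walks and Electric Networks}. Mathematical Association of America, 1984.

\bibitem{KV} V.~A.~Kaimanovich and A.~M.~Vershik. Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.} 11:457--490, 1983.

\bibitem{Ly90} R.~Lyons. Random walks and percolation on trees. \emph{Ann. Probab.} 18:931--958, 1990.

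\bibitem{Ly95} R.~Lyons. Random walks and the growth of groups. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 320:1361--1366, 1995.

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{TL} T.~Lyons. A simple criterion for transience of a reversible Markov chain. \emph{Ann. Probab.} 11:393--402, 1983.

\bibitem{LZ} T.~Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158:249--271, 1988.

\bibitem{Mat} P.~Mathieu. Carne--Varopoulos bounds for centered random walks. \emph{Ann. Probab.} 34:987--1011, 2006.

\bibitem{PR} G.~Pete and G.~Ray. A unimodular Liouville hyperbolic souvlaki. Appendix to \cite{CFG}; arXiv:1701.06839, 2017.

\bibitem{Pey} R.~Peyre. A probabilistic approach to Carne's bound. \emph{Potential Anal.} 29:17--36, 2008.

\bibitem{Tho} C.~Thomassen. Isoperimetric inequalities and transient random walks on graphs. \emph{Ann. Probab.} 20:1592--1600, 1992.

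\bibitem{Var} N.~Th.~Varopoulos. Long range estimates for Markov chains. \emph{Bull. Sci. Math.} 109:225--252, 1985.

\bibitem{Vir} B.~Vir\'ag. On the speed of random walks on graphs. \emph{Ann. Probab.} 28:379--394, 2000.

\end{thebibliography}

\end{document}
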